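\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{One Iterated Integral per Level Determines Brownian Sample Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\textbf{Abstract.} The signature of a Brownian motion in $\R^d$, $d\ge2$, has $d^n$ terms at level $n$, and Le Jan and Qian proved that together they determine the sample path. We prove that one term per level is enough, and that the levels may be restricted to any infinite set containing an odd number, but to no other set. In the plane the terms $[1],[12],[121],\dots$ suffice, and the first $N$ of them determine the path with uniform error $N^{-1/4+o(1)}$. This exponent is optimal.
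\end{quote}

\section{Introduction}

Throughout, $W=(W^1,\dots,W^d)$ is a standard Brownian motion issued from the origin of $\R^d$, $d\ge2$, and $(\mathcal F_t)$ is its completed filtration. To each word $w=j_1\cdots j_n$ in the letters $1,\dots,d$ corresponds the iterated Stratonovich integral
\[
[w]_{s,t}=\int_{s<t_1<\dots<t_n<t}\circ dW^{j_1}_{t_1}\cdots\circ dW^{j_n}_{t_n},\qquad [w]=[w]_{0,1}.
\]
The numbers $[w]$ make up the signature of $W$, and the $d^n$ words of length $n$ give its $n$-th level. We ask how much of the signature is needed in order to know the path.

\begin{definition}
A set of words is \emph{determining} if the corresponding random variables $[w]$ generate $\mathcal F_1$ up to null sets.
\end{definition}

Recovering a path from its iterated integrals is a problem that goes back to Chen \cite{Chen}, who solved it for irreducible piecewise regular curves. Hambly and Lyons \cite{HL} treated all rectifiable curves, up to tree-like pieces. For Brownian motion, Le Jan and Qian \cite{LQ} proved that the set of all words is determining. Boedihardjo, Geng, Lyons and Yang \cite{BGLY} later established uniqueness, again up to tree-like pieces, for all weakly geometric rough paths. Geng \cite{Geng} gave a reconstruction in that generality, and Boedihardjo and Geng \cite{BG} read the Brownian clock from the tail of the signature. For smoother curves there are inversion schemes with error bounds, due to Lyons and Xu \cite{LX} and, recently, to Schell \cite{Schell}.

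These results take whole levels as their data. Many levels can then be dropped at no cost, since by the shuffle identity a level generically determines the lower ones up to sign \cite{AFS}. Dropping words within the levels is a different matter. It is done in practice, where one computes only the prefixes of selected words \cite{Nyg}, and it is harmless when time is adjoined as a coordinate, because a few words then give the moments of the path. For Brownian motion itself we know of no earlier determining set with a bounded number of words per level. Our first result shows that one word per level suffices, on every set of levels for which this is conceivable.

\begin{theorem}\label{th1}
Let $d\ge2$ and let $\Lambda$ be a set of positive integers. The following are equivalent.
\begin{enumerate}
\item[(i)] The set of all words with length in $\Lambda$ is determining.
\item[(ii)] $\Lambda$ is infinite and contains an odd number.
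\item[(iii)] There is an infinite word $j_1j_2\cdots$ such that $\{j_1\cdots j_n:n\in\Lambda\}$ is determining.
\end{enumerate}
\end{theorem}

The word in (iii) is deterministic, but it is built by induction and comes with no rate. In the plane, if all levels are used, the simplest candidate works and its rate can be found.

\begin{theorem}\label{th2}
Let $d=2$ and let $\mathcal A_N$ be generated by the first $N$ terms of the sequence $[1],[12],[121],[1212],\dots$. Let $\eps>0$ and $1\le p<\infty$.
\begin{enumerate}
\item[(i)] There is a constant $C$ such that, for all $N$,
\[
\Big\|\sup_{0\le t\le1}\big|W_t-\E[W_t\mid\mathcal A_N]\big|\Big\|_{L^p}\le CN^{-1/4+\eps}.
\]
In particular $\{1,12,121,\dots\}$ is determining.
\item[(ii)] For any $\mathcal A_N$-measurable random vectors $Y_N$,
\[
\PP\big\{|W_{1/2}-Y_N|\le N^{-1/4-\eps}\big\}\longrightarrow0 .
\]
\end{enumerate}
\end{theorem}

Applied to pairs of coordinates, part (i) gives the same upper bound in $\R^d$ with $\lceil d/2\rceil$ words per level. We do not know whether a single periodic word suffices when $d\ge3$.

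What singles out the alternating words is their generating function. Let
\[
A(x)=x_1A_1+x_2A_2=\begin{pmatrix}0&x_1\\x_2&0\end{pmatrix},\qquad
U_{0,t}(\lambda)=\sum_{n\ge0}\lambda^n\!\!\sum_{j_1,\dots,j_n\in\{1,2\}}\!\![j_1\cdots j_n]_{0,t}A_{j_1}\cdots A_{j_n}.
\]
As $A_1^2=A_2^2=0$, only alternating words contribute, and the first row is
\[
\psi_t=\big(1+\lambda^2[12]_{0,t}+\cdots,\ \lambda[1]_{0,t}+\lambda^3[121]_{0,t}+\cdots\big).
\]
We write $\|\cdot\|$ for the operator norm, and $|g|_r=\sum_n\|g_n\|r^n$ for a Laurent series $g=\sum_ng_n\lambda^n$. Both norms are submultiplicative.

\begin{lemma}\label{mom}
For $p\ge2$ and $h,r>0$,
\[
\big\|\sup_{t\le h}|U_{0,t}-I|_r\big\|_{L^p}\le6r\sqrt{ph}\,e^{phr^2}.
\]
Almost surely $U_{0,t}(\lambda)$ is jointly continuous, entire in $\lambda$, and of determinant one.
\end{lemma}

\begin{proof}
The coefficient of $\lambda^n$ has two nonzero entries. They are iterated It\^o integrals of variance $t^n/n!$, since no letter is followed by itself. Doob's inequality and hypercontractivity bound the $L^p$ norm of the supremum of this coefficient by $4(ph)^{n/2}/\sqrt{n!}$. Now use $\sum x^n/\sqrt{n!}\le\sqrt2e^{x^2}$. Finally $dU=\lambda UA(\circ dW)$, and $A$ is traceless.
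\end{proof}

We put $U_{s,t}=U_{0,s}^{-1}U_{0,t}$ and $\ell(g)=\log\|g\|$. On $SL_2(\C)$ we have $\ell(g^{-1})=\ell(g)\ge0$, and $\ell$ of a holomorphic matrix function is subharmonic.

Matrix developments with a large parameter were brought to the signature problem in \cite{HL}, and were studied for Brownian motion in \cite{BG}. In these terms Theorem \ref{th2} is an inverse spectral problem for a string whose length and mass are both Brownian. The theory of indefinite strings \cite{EK} needs a monotone length and does not apply.

The proofs run as follows. For Theorem \ref{th1} we use words with long runs of one letter. Their integrals reveal the largest weighted products of increments of one coordinate, and from these we build polygons converging to that coordinate.

For Theorem \ref{th2}(i), the first $N$ integrals give $\psi_1(\lambda)$ for $|\lambda|$ up to order $\sqrt N$. Given two paths with the same data, we study the entire matrix $U_{s,1}(U'_{t,1})^{-1}$, as in proofs of the Borg--Marchenko theorem \cite{Ben}. The growth of $\log|\psi_t|$ serves as a clock of accuracy $N^{-1/2}$. We compare the two clocks at different $\lambda$ by shifting $t$ against $s$, in the spirit of the sliding method \cite{BN}. A roughness argument of Norris type (compare \cite{HP}) then shows that the matrix is close to the identity.

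For Theorem \ref{th2}(ii) we show that the data contain no better clock. A time shift slightly smaller than $N^{-1/2}$ goes undetected, and it moves the path by about $N^{-1/4}$.

Constants $c,C>0$ may change from line to line. They may depend on the fixed parameters, but not on the large ones $N$, $R$, $T$.

\section{Some technical tools}

We use two known facts.

\smallskip\noindent\textbf{(CW)} (Carbery and Wright \cite{CW}.) If $Y\ne0$ is a polynomial of degree at most $k$ in Gaussian variables, then $\PP\{|Y|\le a\|Y\|_{L^2}\}\le Cka^{1/k}$, with $C$ absolute. By approximation the same holds in the sum of the Wiener chaoses of order at most $k$.

\smallskip\noindent\textbf{(H)} (H\"ormander's theorem and the parabolic Harnack inequality, see \cite{VSC}.) If left-invariant vector fields $X_i$ generate the Lie algebra of a connected unimodular Lie group, then the solution of $dZ=\sum X_i(Z)\circ dW^i$ started at the identity has smooth positive densities $p_t$ for Haar measure, and $p_{1/2}\le Cp_1$.

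\smallskip
In the rest of this section $d=2$. We begin with a quantitative instance of Furstenberg's theorem on the growth of random matrix products \cite{Fur}.

\begin{lemma}\label{growth}
There are absolute constants $0<c_1<C_1$ with the following property. Let $|\lambda|=1$ and $T\ge2$, let $x$ be a unit row vector, and put $F_t=\log|xU_{0,t}|$. There is a random variable $Z$, with $\PP\{Z>z\}\le T^Ce^{-cz}$, such that for $0\le s\le t\le T$
\begin{gather}
c_1(t-s)-Z\le F_t-F_s\le C_1(t-s)+Z,\label{g1}\\
0\le\ell(U_{s,t})-(F_t-F_s)\le Z.\label{g2}
\end{gather}
Moreover $\|F_t-\E F_t\|_{L^p}\le C_p\sqrt T\log T$. All constants are uniform in $x$ and $\lambda$.
\end{lemma}

\begin{proof}
Write $xU_{0,t}=(a,b)$, so that $da=\lambda b\,dW^2$ and $db=\lambda a\,dW^1$. Put
\[
\rho=|a|^2+|b|^2,\quad y=\frac{|a|^2-|b|^2}\rho,\quad\sigma_1=\frac{2\operatorname{Re}(\lambda a\bar b)}\rho,\quad\sigma_2=\frac{2\operatorname{Re}(\lambda b\bar a)}\rho .
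\]
It\^o's formula gives
\[
d\log\rho=\sigma_1dW^1+\sigma_2dW^2+\big(1-\tfrac12(\sigma_1^2+\sigma_2^2)\big)dt .
\]
Since $\sigma_i^2\le1-y^2$, the drift is nonnegative. Where it vanishes we have $y=0$ and $\sigma_1^2=\sigma_2^2=1$, and there the drift of $y^2$ equals $\sigma_1^2+\sigma_2^2=2$. Both drifts are continuous functions of $(\lambda,(a,b)/\sqrt\rho)$, which ranges over a compact set. So for a small absolute $\kappa>0$ the drift of $\log\rho+\kappa y^2$ is bounded away from zero. Thus $F_t=M_t+\int_0^t\beta_s\,ds+O(1)$, where $2c_1\le\beta\le C$ and $M$ is a continuous martingale with $d\langle M\rangle\le C\,dt$. For each integer $k$ the exponential martingale inequality gives
\[
\PP\Big\{\sup_{t\ge k}\big(|M_t-M_k|-c_1(t-k)\big)>z\Big\}\le2e^{-cz}.
\]
Taking $k=\lfloor s\rfloor$ and a union bound, we obtain (\ref{g1}) with a variable $Z_1\ge0$ having the required tail. By Lemma \ref{mom}, the maximum $Z_2$ of $\ell(U_{s,t})$ over $s,t\le T$ with $|t-s|\le1$ has such a tail too.

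Let $Q_t\in SU(2)$ have first row $(a,b)/\sqrt\rho$. Then
\begin{equation}\label{tri}
Q_sU_{s,t}Q_t^{-1}=\begin{pmatrix}e^{F_t-F_s}&0\\z_{s,t}&e^{F_s-F_t}\end{pmatrix}.
\end{equation}
Cut $[s,t]$ at points $t_j$ into at most $T+1$ pieces of length at most one. Multiplying the corresponding matrices gives
\[
|z_{s,t}|=\Big|\sum_je^{F_s-F_{t_{j-1}}}z_{t_{j-1},t_j}e^{F_t-F_{t_j}}\Big|\le(T+1)e^{2Z_1+Z_2}e^{F_t-F_s}.
\]
So $Z=2Z_1+Z_2+\log(T+3)$ satisfies both inequalities.

Let $m_u=\E\ell(U_{0,u})$. By (\ref{g2}), $\E\log|x'U_{0,u}|=m_u+O(\log T)$ for all unit $x'$ and $u\le T$. Hence $\E[F_t\mid\mathcal F_s]=F_s+m_{t-s}+O(\log T)$. Over steps of length at most one this martingale has increments of $L^p$ norm $O(\log T)$, and Burkholder's inequality gives the last assertion.
\end{proof}

From now on $F_t=F_t(\lambda)=\log|\psi_t(\lambda)|$, and $\eps\in(0,1/20)$ is fixed.

\begin{lemma}\label{reg}
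For every $p$ there is $K_0$ such that, for large $R$ and $L=K_0\log R$, the following hold with probability at least $1-R^{-p}$.
\begin{enumerate}
\item[(a)] $|U_{0,t}|_{2R}\le e^{9R^2}$ for all $t\le1$.
\item[(b)] Apart from a set of area at most $R^{-10}$, every $\lambda$ with $|\lambda|\le R$ is \emph{good}, in the sense that for all $0\le s\le t\le1$
\begin{gather*}
c_1|\lambda|^2(t-s)-L\le F_t-F_s\le C_1|\lambda|^2(t-s)+L,\\
0\le\ell(U_{s,t})-(F_t-F_s)\le L,\qquad|F_t-\E F_t|\le R^{1+\eps}.
\end{gather*}
\item[(c)] Let $J\subset[0,1]$ be any interval of length $h\ge R^{-\sqrt{\log R}}$, and let $\rho=1/(\sqrt h\log R)$. Then $|U_{s,t}-I|_\rho\le1/10$ for all $s,t\in J$, and for every unit $e\in\R^2$ the oscillation of $e\cdot W$ on $J$ is at least $\sqrt h/\log R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma \ref{mom} with $p=2$.

For (b), note that $t\mapsto U_{0,t/|\lambda|^2}(\lambda)$ has the law of $t\mapsto U_{0,t}(\lambda/|\lambda|)$, and apply Lemma \ref{growth} with $T=R^2$. For the last inequality use high moments at integer times and (\ref{g1}) in between. If $K_0$ is large, each $\lambda$ fails to be good with probability at most $R^{-p-13}$. Fubini's theorem and Markov's inequality give (b).

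For (c), Lemma \ref{mom} with $p=c\log^2R$ shows that $\sup_{t\le4h}|U_{0,t}-I|_{2\rho}$ exceeds $1/30$ with probability at most $e^{-c\log^2R}$. Inverses obey the same bound, as the inverse is the adjugate. Next, $J$ contains $c\log^2R$ consecutive dyadic intervals of a common length $h'\ge h/\log^2R$. On each of them, independently and with probability at least $c$, the convex hull of the path contains a disc of radius $\sqrt{h'}$. A union bound over dyadic lengths and starting points proves (c).
\end{proof}

A path satisfying (a)--(c) is called \emph{$R$-regular}. For such a path, (a), (b) and the sub-mean inequality on discs of radius one give
\begin{equation}\label{all}
\ell(U_{s,t}(\lambda))\le C|\lambda|^2|t-s|+3L\qquad\text{for all }|\lambda|\le R/2 .
\end{equation}

The next lemma is the maximum principle behind the upper bound.

\begin{lemma}\label{slide}
Given $C_0\ge4$ and $0<\theta<1/4$, there is $\eta>0$ with the following property. Let $u,v_\pm,g_\pm$ be nonnegative continuous subharmonic functions on the unit disc, with $u\le1$. Suppose that, for some real function $f$, the relations
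\begin{equation}\label{rel}
u=|f|,\qquad v_\pm=|f\mp g_\pm|,\qquad4|z|^2\le g_\pm\le C_0|z|^2
\end{equation}
hold up to additive errors bounded by a function of integral at most $\eta$. Then $u\le5C_0\theta^2$ on $\{|z|\le\theta\}$.
\end{lemma}

\begin{proof}
Take counterexamples with $\eta\to0$. The five functions are bounded in $L^1$, hence locally uniformly bounded. Along a subsequence they converge in $L^1_{loc}$ and almost everywhere to locally bounded subharmonic functions, and the errors tend to zero almost everywhere. The limits, denoted by the same letters, belong to $H^1_{loc}$ and satisfy (\ref{rel}) almost everywhere for some $f$. Necessarily $f=(u^2+g_+^2-v_+^2)/(2g_+)$, so $f$ is in $H^1_{loc}$ away from the origin.

Let $w=(f-g_+)^+$. Then $0\le w\le1$, $w=0$ for $|z|>1/2$, and $w=v_+$ where $w>0$. If $\phi$ is Lipschitz and vanishes near the origin, the subharmonicity of $v_+$ gives
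\[
0\ge\int\nabla v_+\cdot\nabla(\phi^2w)=\int\phi^2|\nabla w|^2+2\int\phi w\nabla\phi\cdot\nabla w .
\]
So $\int\phi^2|\nabla w|^2\le4\int|\nabla\phi|^2$. With logarithmic cutoffs $\phi\to1$ the right side tends to zero. Hence $w=0$, that is, $f\le g_+$. Likewise $-f\le g_-$, so the limit satisfies $u\le C_0|z|^2$. The sub-mean inequality on discs of radius $\theta$ now bounds the original functions $u$ by $4C_0\theta^2+o(1)$ on $\{|z|\le\theta\}$, a contradiction.
\end{proof}

The last two lemmas serve the lower bound. Let $T$ be a large integer and put
\[
\eta=e^{-c_1T/2},\quad x=(1,0)U_{0,T},\quad g=U_{T,T+1},\quad y=U_{T+1,2T+1}(1,0)^\top .
\]
We call $\lambda$ \emph{resonant} for the window $[0,2T+1]$ if, at $\lambda$,
\[
|x|,|y|\ge1/\eta,\qquad\|g\|\le2,\qquad\eta/4\le\frac{|xgy|}{|x||y|}\le\eta .
\]

\begin{lemma}\label{res}
(a) For each $\kappa>0$ there is $c_\kappa>0$ such that, for large $T$, every Borel set $E\subset\{1\le|\lambda|\le3\}$ of area at least $\kappa$ contains a resonant point with probability at least $c_\kappa T^{-2}$.

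(b) Let $\lambda$ be resonant and let $\Phi^-,\Phi,\Phi^+$ be traceless matrices of norm at most $B$. If $\Phi$ is within $B\eta^2$ of both $U_{0,T}^{-1}\Phi^-U_{0,T}$ and $U_{T,2T+1}\Phi^+U_{T,2T+1}^{-1}$, then $|\det\Phi|\le CB^2\eta^2$.
\end{lemma}

\begin{proof}
(a) We use a count of Kac--Rice type. For $a,b\in\{1,2\}$ let $\zeta_{ab}=xgy/(x_ay_b)$, a meromorphic function of $\lambda$. Let $S$ be the set of $\lambda$ in the annulus at which $|x|,|y|\ge1/\eta$, $\|g\|\le2$, $\eta/2\le|\zeta_{ab}|\le\eta$ and $|\zeta_{ab}'|\ge1$, where $x_a$ and $y_b$ are the first entries of largest modulus. Points of $S$ are resonant.

For $|w|\le\eta$ the entire function $xgy-wx_ay_b$ has modulus at least $1/2$ at the origin. By Jensen's formula and Lemma \ref{mom}, its number of zeros in $\{|\lambda|\le3\}$ is bounded, uniformly in $w,a,b$, by a variable $\nu$ with $\E\nu^2\le CT^2$. The area formula gives $\operatorname{area}(S)\le4\pi\eta^2\nu$.

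Now fix $\lambda$ with $\lambda^2\notin\R$. The pair $(g,g')$ is the value at time one of the diffusion on $SL_2(\C[\tau]/\tau^2)$ driven by $\mu A_1$ and $\mu A_2$, where $\mu=\lambda+\tau$. The real Lie algebra they generate contains $\mu q(\mu^2)A_1$, $\mu q(\mu^2)A_2$ and $\mu^2q(\mu^2)[A_1,A_2]$ for every real polynomial $q$. As $\lambda^2\notin\R$, the numbers $q(\lambda^2)$ and $q'(\lambda^2)$ are arbitrary, so this is the whole Lie algebra. By (H), $(g,g^{-1}g')$ has a positive continuous density on $SL_2(\C)\times\mathfrak{sl}_2(\C)$.

The functions $x,y$ are independent of $g$, and by Lemma \ref{growth} we have $|x|,|y|\ge1/\eta$ with probability at least $1/2$ once $T\ge T_0$. Here we use that $|y|=|(0,1)U_{T+1,2T+1}^{-1}|$ and that this inverse is the matrix of the reversed path. Condition on $x$ and $y$. By unitary invariance, the $g$ with $\|g\|\le2$ and $\eta/2\le|\zeta_{ab}|\le\eta$ have Haar measure at least $c\eta^2$. For each of them $\zeta'_{ab}$ is an affine function of $g^{-1}g'$ whose linear part has norm at least $c$. So $|\zeta_{ab}'|\ge1$ on at least half of a fixed ball. It follows that $\rho(\lambda)=\inf_{T\ge T_0}\eta^{-2}\PP\{\lambda\in S\}$ is positive almost everywhere. By the Cauchy--Schwarz inequality, $S\cap E$ has positive area with probability at least $cT^{-2}(\int_E\rho)^2$. The integral is bounded below in terms of $\kappa$.

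(b) Let $\hat x=x/|x|$ and $\hat y=gy/|gy|$. Since $SL_2$ preserves the exterior product, the hypotheses give $|\hat x\wedge\hat x\Phi|\le2B\eta^2$ and $|\hat y\wedge\Phi\hat y|\le5B\eta^2$. Choose a unitary frame in which $\hat x=(1,0)$. Then $\eta/8\le|\hat y_1|\le2\eta$, and the two bounds read
\[
|\Phi_{12}|\le2B\eta^2,\qquad|\Phi_{21}\hat y_1^2-2\Phi_{11}\hat y_1\hat y_2-\Phi_{12}\hat y_2^2|\le5B\eta^2 .
\]
Hence $|\Phi_{11}|\le CB\eta$, and the claim follows.
\end{proof}

\begin{lemma}\label{tv}
Let $\Psi:\R^m\times\R\to\R^D$ be a polynomial map of degree at most $N$, let $x$ be a standard Gaussian vector, and let $0<a<1$. Suppose that, with probability at least $1-\eta$, for all $\theta\in[0,1]$ the derivative $\partial_x\Psi(x,\theta)$ is onto and $\partial_\theta\Psi=\partial_x\Psi\,u$ for some $|u|\le a^2$. Then the laws of $\Psi(x,0)$ and $\Psi(x,1)$ are within $CDN(\eta+ma)$ in total variation.
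\end{lemma}

\begin{proof}
We may assume $\eta<1$. The solution $u=\partial_x\Psi^\top(\partial_x\Psi\,\partial_x\Psi^\top)^{-1}\partial_\theta\Psi$ of least norm is then defined almost everywhere. Put $\chi=(1+|u|^2/a^2)^{-1}$. The functions $\chi$ and $\chi u_i$ are rational of degree at most $4DN$, and are bounded by $1$ and $a$. On almost every line parallel to an axis, their total variation over an interval is therefore at most $CDN$ times their oscillation there.

Let $f\in C_c^1(\R^D)$ with $|f|\le1$. Almost everywhere
\[
\chi\,\partial_\theta f(\Psi)=\sum_i\chi u_i\,\partial_{x_i}f(\Psi).
\]
Integrate over $\theta\in[0,1]$, take expectations, and integrate by parts on both sides. The right side is $O(mDNa)$. On the event in the hypothesis $1-\chi\le a^2$ for all $\theta$, so the left side is $\E f(\Psi(x,1))-\E f(\Psi(x,0))+O(DN(\eta+a^2))$.
\end{proof}

\section{Constructing polygons from products of increments}

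For a nonconstant continuous $x:[0,1]\to\R$ and $\alpha\in(0,\infty)^m$, let
\[
\Pi_m(\alpha;x)=\max_{0\le t_0\le\dots\le t_m\le1}\ \sum_{l=1}^m\alpha_l\log|\Delta_l|,\qquad\Delta_l=x(t_l)-x(t_{l-1}).
\]
This is a finite, convex and positively homogeneous function of $\alpha$.

\begin{lemma}\label{poly}
Let $x,x'$ be continuous, vanish at $0$, and be constant on no interval. If $\Pi_m(\cdot\,;x)=\Pi_m(\cdot\,;x')$ for all $m$, then $x'=\pm x\circ\sigma$ for an increasing homeomorphism $\sigma$ of $[0,1]$.
\end{lemma}

\begin{proof}
\emph{Step 1. Maximizers are fine partitions.} A maximizer for $\alpha=(1,\dots,1)$ cuts $[0,1]$ into $m+2$ intervals. We claim that the largest oscillation of $x$ on them tends to zero as $m\to\infty$, uniformly over maximizers.

Let $H$ be the oscillation of $x$ on $[0,1]$ and let $b=\min|\Delta_l|$. Then $b>0$, and $b\to0$ by uniform continuity. If the smallest increment is the first or the last, discard it. If it has the sign of a neighbour, merge the two. Otherwise merge it with both neighbours; the result is at least as large as either neighbour. In each case we remove one or two points and divide $\prod|\Delta_l|$ by at most $b\max(1,H)$.

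Suppose some interval has oscillation at least $a$; this remains true after the removal. That interval contains a time at which $x$ differs by at least $a/4$ from its values at both ends. Inserting this time multiplies the product by at least $a^2/(16H)$ and leaves an interval of oscillation at least $a/4$, so the insertion can be repeated. We thus restore the number of points and multiply the product, in all, by at least $c(a,H)/b$. For large $m$ this contradicts maximality, which proves the claim.

By compactness the claim persists for $\alpha$ in a small neighbourhood of $(1,\dots,1)$, depending on $m$. The same applies to $x'$.

\emph{Step 2. The increments are determined.} Take $\alpha$ in these neighbourhoods at which $\Pi_m$ is differentiable. For any maximizer, $(\log|\Delta_l|)_l$ is a subgradient. Hence $|\Delta_l|=|\Delta'_l|$ for maximizers belonging to $x$ and $x'$. We claim that for almost every $\alpha$
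\begin{equation}\label{sign}
\Delta_l\Delta_{l+1}>0\iff|\Delta_l|/\alpha_l=|\Delta_{l+1}|/\alpha_{l+1}.
\end{equation}
If the signs agree, moving $t_l$ realizes every splitting of $\Delta_l+\Delta_{l+1}$, and the best one is proportional to the weights. Next, $t_0$, $t_m$ and the points where the sign changes are local extrema of $x$ on $[0,1]$, and $x$ has only countably many local extreme values. If the equality held at the junction of two maximal runs $P,P'$ of constant sign, we would have
\[
|e-e'|\sum_{l\in P'}\alpha_l=|e'-e''|\sum_{l\in P}\alpha_l
\]
for local extreme values $e\ne e'\ne e''$. This confines $\alpha$ to countably many hyperplanes, and (\ref{sign}) follows. Choosing $\alpha$ so that (\ref{sign}) holds for both paths, we get $\Delta'_l=s\Delta_l$ for all $l$, with a single sign $s$.

\emph{Step 3. The limit.} By Step 1 the meshes of both partitions tend to zero, as neither path is constant on an interval. Along a subsequence $s$ is fixed and the sets $\{(t_l,t'_l)\}$ converge in the Hausdorff metric. The limit is totally ordered coordinatewise and projects onto $[0,1]$ on both axes, and $x'(t')=sx(t)$ on it. If it had two points on a horizontal or vertical line, it would contain the segment between them, and one of the paths would be constant on an interval. So it is the graph of an increasing homeomorphism.
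\end{proof}

\section{Proof of Theorem \ref{th1}: using words with long runs}

By (CW), each $[w]_{0,t}$ with $t>0$ is almost surely nonzero, because its highest chaos component does not vanish. We write $i^n$ for a run of $n$ letters $i$.

\begin{lemma}\label{lap}
Fix letters $i\ne j$, a word $u$ not ending in $j$, and $\alpha\in(0,\infty)^m$. Let $w=u\,j\,i^{n_1}j\cdots j\,i^{n_m}j$, where $n_l/n\to\alpha_l$ as $n\to\infty$. Then
\[
\frac1n\log\big(n_1!\cdots n_m!\,|[w]|\big)\longrightarrow\Pi_m(\alpha;W^i)\quad\text{in probability.}
\]
\end{lemma}

\begin{proof}
If $v$ does not end in $j$, then for every $k\ge0$
\[
[vji^k]_{0,t}=\int_0^t[v]_{0,s}\frac{(W^i_t-W^i_s)^k}{k!}\,dW^j_s ,
\]
an It\^o integral in the filtration enlarged by the whole path $W^i$. Applying the It\^o isometry $m+1$ times, we find
\[
(n_1!\cdots n_m!)^2\,\E\big[[w]^2\mid W^i\big]=\int_{0<t_0<\dots<t_m<1}\varrho(t_0)\prod_{l=1}^m|W^i_{t_l}-W^i_{t_{l-1}}|^{2n_l}\,dt,
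\]
where $\varrho(t)=\E[[u]_{0,t}^2\mid W^i]$. Almost surely $\varrho$ is integrable and positive almost everywhere. By Laplace's principle, the logarithm of the integral divided by $2n$ tends to $\Pi_m(\alpha;W^i)$. Given $W^i$, the variable $[w]$ lies in the chaoses of order at most $|u|+m+1$ of the other coordinates, a bound independent of $n$. So by (CW) and Markov's inequality, the variables $\log([w]^2/\E[[w]^2\mid W^i])$ are tight.
\end{proof}

\noindent\emph{(ii) implies (iii).} We build the infinite word by successive extensions, each ending at a length in $\Lambda$.

The parity vector of a word records the number of occurrences of each letter modulo two. Start with any word of odd length in $\Lambda$. If $\Lambda$ has infinitely many odd elements, an extension can be given any parity vector of odd weight. Otherwise it can be given any parity vector of even weight. In both cases, after finitely many extensions the parity vectors of the chosen prefixes span $(\mathbb Z/2)^d$.

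Now list the triples $(i,m,\alpha)$, with $\alpha$ positive, rational and of sum one, so that each occurs infinitely often. At stage $k$, take the $k$-th triple, append $i$ to the current prefix and call the result $u$. Extend $u$ to a word as in Lemma \ref{lap} of length $n\in\Lambda$, with $n$ so large that the error in that lemma exceeds $2^{-k}$ with probability less than $2^{-k}$. By the Borel--Cantelli lemma, homogeneity and continuity, all the functions $\Pi_m(\cdot\,;W^i)$ are measurable for the completed $\sigma$-algebra $\mathcal G$ generated by the integrals of the chosen prefixes.

Let $W'$ be a conditionally independent copy of $W$ given $\mathcal G$. By Lemma \ref{poly}, almost surely $W'^i=s_iW^i\circ\sigma_i$, with signs $s_i$ and homeomorphisms $\sigma_i$. For almost every Brownian path, $4^{-k}$ times the number of successive displacements of size $2^{-k}$ completed by time $t$ tends to $t$, for all $t$. This count is unchanged by reflection and follows a time change, so each $\sigma_i$ is the identity. The signs $s_i$ then multiply $[w]$ by $\prod_is_i^{\pi_i}$, where $\pi$ is the parity vector of $w$. The chosen integrals are nonzero and the same for both paths, and their parity vectors span. So all $s_i=1$. Thus $W'=W$, which means $\mathcal G=\mathcal F_1$.

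\smallskip\noindent\emph{(iii) implies (i)} trivially.

\smallskip\noindent\emph{(i) implies (ii).} Even levels do not distinguish $W$ from $-W$. If $\Lambda$ is finite, truncate the signature at level $\max\Lambda$. The truncated signatures over $[0,1/2]$ and $[1/2,1]$ are independent and, by (H), have densities on the free nilpotent group. So the first of them and their product have a joint density. Hence $W_{1/2}$ has a conditional density given the truncated signature over $[0,1]$, and is not a function of it.\qed

\section{Proof of Theorem \ref{th2}(i): comparing two paths}

Let $N$ be large and $R=\sqrt N/10$. Let $W$ and $W'$ be $R$-regular paths with the same first $N$ alternating integrals. Primes mark the objects belonging to $W'$. Put
\[
V_{s,t}=U_{s,1}(U'_{t,1})^{-1},\qquad V_t=V_{t,t}.
\]

\begin{lemma}\label{v1}
If $\lambda$ is good for both paths, then $\big|\ell(V_{s,t})-|F_s-F'_t|\big|\le2L$ for all $s,t\in[0,1]$.
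\end{lemma}

\begin{proof}
The Taylor coefficients of $\psi_1$ and $\psi_1'$ agree up to order $N$. So (a) gives $|\psi_1-\psi_1'|\le2^{1-N}e^{9R^2}$ and $|\psi_1|\ge e^{-9R^2}$. Hence $\psi_1S=\psi_1'$ for some $S\in SL_2(\C)$ with $\|S-I\|\le e^{-50R^2}$. By (a) again, replacing $U_{s,1}$ by $U_{s,1}S$ changes $\ell(V_{s,t})$ by $o(1)$.

The matrices $U_{s,1}S$ and $U'_{t,1}$ send $\psi_s$ and $\psi_t'$ to the same vector $\psi_1'$. In unitary frames as in (\ref{tri}) they are lower triangular. Their first columns are $(\alpha,z)^\top$ and $(\alpha',z')^\top$, where $\alpha=e^{F_1'-F_s}$ and $\alpha'=e^{F'_1-F'_t}$, and by (b) we have $|z|\le2e^L\alpha$ and $|z'|\le e^L\alpha'$. The quotient is
\[
\begin{pmatrix}\alpha/\alpha'&0\\z/\alpha'-z'/\alpha&\alpha'/\alpha\end{pmatrix},
\]
whose norm lies between $e^{|F_s-F_t'|}$ and $5e^Le^{|F_s-F_t'|}$.
\end{proof}

\begin{lemma}\label{v2}
There is a constant $K$ such that $\|V_t(\lambda)\|\le R^K$ for all $t\in[0,1]$ and $|\lambda|\le R^{1/2-2\eps}$.
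\end{lemma}

\begin{proof}
For $t\ge1-R^{-1+3\eps}$ this follows from (\ref{all}), so fix a smaller $t$. Let $C_0=4C_1/c_1$, choose $\theta<1/4$ with $5C_0\theta^\eps\le1$, and put
\[
r_k=\theta^kR/2,\qquad m_k=3\theta^{(2-\eps)k}R^{1+\eps}.
\]
We show that $\ell(V_t)\le m_k$ on $\{|\lambda|\le r_k\}$, up to and including the first $k$ with $m_k<K\log R$. For $k=0$ this follows from Lemma \ref{v1}, the last inequality in (b) and the sub-mean inequality, since $\ell(V_t)\le36R^2$ on the exceptional sets.

Suppose it holds for some $k$ with $m_k\ge K\log R$. Then $\theta^k\ge(3R^{1+\eps})^{-1/(2-\eps)}$. Consequently $r_{k+1}\ge R^{1/2-2\eps}$, and $\tau=4m_k/(c_1r_k^2)$ is at most $R^{-1+3\eps}$. As functions of $z=\lambda/r_k$, define
\[
f=\frac{F_t-F_t'}{m_k},\qquad u=\frac{\ell(V_t)}{m_k},\qquad v_+=\frac{\ell(V_{t,t+\tau})}{m_k},\qquad v_-=\frac{\ell(V_{t+\tau,t})}{m_k},
\]
\[
g_+=\frac{\ell(U'_{t,t+\tau})}{m_k},\qquad g_-=\frac{\ell(U_{t,t+\tau})}{m_k}.
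\]
By (b) and Lemma \ref{v1}, the relations (\ref{rel}) hold with error $O(L/m_k)$ at points good for both paths. The remaining points have area at most $2R^{-10}$, and the error there is $O(R^2)$. If $K$ is large, Lemma \ref{slide} applies and gives the claim for $k+1$. At the final index the radius is still at least $R^{1/2-2\eps}$.
\end{proof}

\begin{lemma}\label{v3}
$\|V_t(\lambda)-I\|\le1$ for all $t\in[0,1]$ and $|\lambda|\le R^{1/2-3\eps}$.
\end{lemma}

\begin{proof}
Otherwise there is $r<R^{1/2-3\eps}$ such that the maximum of $\|V_t(\lambda)-I\|$ over $t\le1$ and $|\lambda|\le r$ equals one. By (c) with $h=1$, we have $r\ge1/\log R$. Write $V_t(rz)=\sum v_n(t)z^n$ and $\delta_n=\sum_{k\ge n}\sup_t\|v_k(t)\|$. Cauchy's estimates and Lemma \ref{v2} give $\|v_n\|\le\min(1,R^{K-n\eps})$. So $\delta_{n_0}\le1/R$ for some $n_0$ independent of $R$. We claim that for fixed $n\ge1$ and $0<\kappa\le1$,
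\begin{equation}\label{desc}
\delta_{n+1}\le R^{-\kappa}\quad\Longrightarrow\quad\delta_n\le R^{-\kappa/5}.
\end{equation}
After finitely many applications $\delta_1<1$, which contradicts the choice of $r$.

To prove (\ref{desc}), fix $t$, put $v=v_n(t)$, and let $J\ni t$ be an interval of length $R^{-\kappa}r^{-2}$. For $s\in J$ we have $V_s=U_{t,s}^{-1}V_tU'_{t,s}$. Compare the coefficients of $z^{n+1}$ and use (c). With $x=r(W_s-W_t)$ and $x'=r(W'_s-W'_t)$, this gives
\[
A(x)v=vA(x')+O(R^{-\kappa}\log^2R).
\]
The coefficient of $z^{2n}$ in the identity $\det V_t=1$ shows that $\det v=O(R^{-\kappa})$. Multiplying on the left by the adjugate of $v$ therefore removes $x'$, and $\operatorname{adj}(v)A(x)v=O(R^{-\kappa}\log^2R)$. The off-diagonal entries of this matrix are
\[
x_1v_{22}^2-x_2v_{12}^2\qquad\text{and}\qquad x_2v_{11}^2-x_1v_{21}^2 .
\]
Apply the oscillation bound in (c) to their real and imaginary parts. For some $s\in J$ one of the entries has modulus at least $c\|v\|^2R^{-\kappa/2}/\log R$. So $\|v\|^2\le CR^{-\kappa/2}\log^3R$, and (\ref{desc}) follows.
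\end{proof}

The coefficient of $\lambda$ in $V_t$ is $A\big((W_1-W_t)-(W'_1-W'_t)\big)$. Lemma \ref{v3} and Cauchy's estimate, used at the times $0$ and $t$, give
\begin{equation}\label{close}
\sup_{t\le1}|W_t-W'_t|\le3R^{-1/2+3\eps}.
\end{equation}
Now let $W'$ be a conditionally independent copy of $W$ given $\mathcal A_N$. By Lemma \ref{reg} we can arrange that both paths are $R$-regular, and hence satisfy (\ref{close}), outside an event of probability $2R^{-2p}$. The Jensen and Cauchy--Schwarz inequalities yield
\[
\E\sup_t\big|W_t-\E[W_t\mid\mathcal A_N]\big|^p\le\E\sup_t|W_t-W_t'|^p\le CR^{(-1/2+3\eps)p}.
\]
Since $\eps$ is arbitrarily small, this proves (i).\qed

\section{Proof of Theorem \ref{th2}(ii): hiding a change of clock}

Let $\mathfrak g_N$ be the real Lie algebra generated by $\lambda A_1$ and $\lambda A_2$ modulo $\lambda^{N+1}$. It consists of the traceless polynomials $\sum_{n=1}^N\xi_n\lambda^n$ with $\xi_n$ off-diagonal for odd $n$ and diagonal for even $n$. Let $G_N=\exp\mathfrak g_N$, and let $\mu_t$ be the law on $G_N$ of $U_{0,t}$ modulo $\lambda^{N+1}$. Our aim is to show that $\mu_t$ changes slowly with $t$. In this section
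\[
r_0=N^{1/2+\eps},\qquad R=N^{1/2+2\eps},\qquad R_1=N^{1/2+3\eps},
\]
and $\delta$ is the largest power of two not exceeding $N^{-1-8\eps}$. Put $t_j=j\delta$ and $U_j=U_{t_j,t_{j+1}}$, and call the intervals $[t_j,t_{j+1}]\subset[0,1]$ blocks. We use Lemma \ref{reg} with $p=10$. For an $R$-regular path, $|U_{s,t}-I|_{R_1}\le1/10$ within each block. Fix $j_0$ with $t_{j_0}\in[1/3,2/3]$; all estimates are uniform in $j_0$.

The main step is to rule out approximate solutions of the adjoint equation that have degree at most $N$.

\begin{lemma}\label{bern}
There is a constant $K$ such that, for large $N$, the following holds with probability at least $1-2N^{-5}$. The path $W$ is $R$-regular, and there is no family $(\Phi_j)_{0\le j\le1/\delta}$ of traceless matrix polynomials in $1/\lambda$, of degree at most $N$ and without constant term, such that $|\Phi_{j_0}|_R=1$, $|\Phi_j|_R\le N^N$ and
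\begin{equation}\label{defect}
\|\Phi_{j+1}-U_j^{-1}\Phi_jU_j\|\le N^{-K}\big(1+|\Phi_j|_R+\|\Phi_j\|\big)
\end{equation}
for all $j$ and all $0<|\lambda|\le R$.
\end{lemma}

\begin{proof}
Suppose that $W$ is $R$-regular and that such a family exists. Let $e_j(\lambda)$ be the left side of (\ref{defect}) and let $q=\det\Phi_{j_0}$. Take a multiple $\tau$ of $\delta$ between $N^{-1-\eps}$ and $2N^{-1-\eps}$, and let $m=\lfloor1/(10\tau)\rfloor$. Then $2^{-m}N^N$ is smaller than any power of $1/N$. For $i\le3m$ put
\[
J_i=\{j:|t_j-t_{j_0}|\le i\tau\},\quad B_i(\lambda)=\max_{j\in J_i}\|\Phi_j(\lambda)\|,\quad M_i=\max_{j\in J_i}|\Phi_j|_R\ge1 .
\]

\emph{Step 1. At good points $q$ controls the family.} We claim that for some $K_1$ independent of $K$, and all good $\lambda$ with $|\lambda|\ge r_0$,
\begin{equation}\label{dich}
B_i\le N^{K_1}|q|^{1/2}+N^{K_1-K}(M_{i+1}+B_{i+1}).
\end{equation}
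In the frames of (\ref{tri}), write $Q_{t_j}\Phi_jQ_{t_j}^{-1}=\left(\begin{smallmatrix}x_j&y_j\\w_j&-x_j\end{smallmatrix}\right)$ and $\alpha_j=\exp(F_{t_{j+1}}-F_{t_j})$. Since $\|U_j\|\le2$,
\begin{gather*}
y_{j+1}=\alpha_j^{-2}y_j+O(e_j),\qquad x_{j+1}=x_j+O(|y_j|+e_j),\\
w_j=\alpha_j^{-2}w_{j+1}+O(|x_j|+|y_j|+e_j).
\end{gather*}
A product of consecutive $\alpha_j^{-2}$ is at most $e^{2L}$, and it is at most $N^{-K}$ if it covers a time $\tau$ or more. Let $a=N^{-K}(M_{i+1}+B_{i+1})$ and $H=C\delta^{-3}e^{4L}$. Solve the first recursion forwards from the left end of $J_{i+1}$, and then sum the second. This gives $|y_j|+|x_j-x_{j_0}|\le C\delta^{-2}e^{2L}a$ for $j\in J_{i+1}$ with $j\ge\min J_i$. Solving the third backwards from the right end gives $|w_j|\le H(|x_{j_0}|+a)$ on $J_i$. Finally
\[
|x_{j_0}|^2\le|q|+|y_{j_0}w_{j_0}|\le|q|+H^2a(|x_{j_0}|+a),
\]
so $|x_{j_0}|\le C(|q|^{1/2}+H^2a)$. As $H$ is bounded by a fixed power of $N$, (\ref{dich}) follows.

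\emph{Step 2. Iteration.} Assume $K\ge2K_1+4$. On the annulus $R(1-1/N)\le|\lambda|\le R$ we have $\|\Phi_j\|\le4|\Phi_j|_R$ and $\|\partial_\lambda\Phi_j\|\le CN|\Phi_j|_R/R$. By Cauchy's estimates, $\|\Phi_j\|\ge|\Phi_j|_R/N$ somewhere on its outer circle. Half of this lower bound thus holds on a part of the annulus of area $cR^2N^{-4}>R^{-10}$, and so at a good point. Let $\bar q\le16$ be the maximum of $|q|$ on the annulus. Then (\ref{dich}) gives $M_i\le CN^{K_1+1}\bar q^{1/2}+M_{i+1}/2$. Iterating from $3m$ down to $2m$, and using $M_{2m}\ge1$, we get
\begin{equation}\label{qbig}
\bar q\ge N^{-2K_1-3},\qquad M_{2m}\le N^{K_1+2}.
\end{equation}
In particular $B_{2m}\le N^N$ for all $|\lambda|\ge r_0$. Iterating (\ref{dich}) from $2m$ down to $m$ now gives
\begin{equation}\label{bm}
B_m\le3N^{K_1}\big(|q|^{1/2}+N^{-K/2}\big)\quad\text{at good points with }|\lambda|\ge r_0 .
\end{equation}

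\emph{Step 3. Resonant points constrain $q$.} Let $T$ be the least integer with $\eta=e^{-c_1T/2}\le N^{-K_1-3}$. Let $r\in[2r_0,R/6]$ be a power of two. The time interval covered by $J_m$ contains $cr^2/T$ disjoint windows of length $(2T+1)/r^2$, each a union of blocks. By Brownian scaling, Lemma \ref{res} applies to each window, with $\lambda/r$ in place of $\lambda$. We claim that, if $K$ is large, no $\lambda_0$ with $r\le|\lambda_0|\le3r$ is resonant for one of these windows and also satisfies
\begin{equation}\label{far}
|q(\lambda_0)|\ge N^{-K},\qquad\operatorname{dist}(\lambda_0,\{q=0\})\ge r/N .
\end{equation}

Suppose there is such a point. On the disc of radius $rN^{-2}$ about it, $|q|$ varies by a bounded factor. By (\ref{bm}), for a suitable $C$ the subharmonic function $\log^+\big(B_m/(CN^{K_1}|q(\lambda_0)|^{1/2})\big)$ vanishes at the good points of this disc. It is at most $2N\log N$ at the others, which fill a fraction at most $N^{-2}$ of the disc. Hence
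\[
B_m(\lambda_0)\le B:=N^{K_1+2}|q(\lambda_0)|^{1/2}.
\]
By (\ref{defect}) and (\ref{qbig}), $e_j(\lambda_0)\le3N^{-K/2}B$ on $J_m$. Within a window $\|U_{s,t}(\lambda_0)\|\le e^{CT+3L}$ by (\ref{all}), and this bound is a power of $N$ independent of $K$. So for large $K$, Lemma \ref{res}(b) applies to the values of $\Phi_j(\lambda_0)$ at the rescaled times $0$, $T$ and $2T+1$ of the window. Moreover $\det\Phi_j(\lambda_0)$ varies over $J_m$ by at most $C\delta^{-1}N^{-K/2}B^2\le B^2\eta^2$. Thus $|q(\lambda_0)|\le CB^2\eta^2\le CN^{-2}|q(\lambda_0)|$, which is absurd. We now fix $K$.

\emph{Step 4. There are many resonant points.} Let $\kappa=2^{-2/\eps}$. We show that, outside an event of probability $e^{-N}$ which does not depend on the family, for every $r$ as above
\begin{equation}\label{area}
\operatorname{area}\{r\le|\lambda|\le3r:|q(\lambda)|\ge4N^{-K}\}\le\kappa r^2 .
\end{equation}
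In the variable $z=\lambda/r$, any nonzero polynomial $q$ in $1/\lambda$ of degree at most $2N$ is a constant multiple of
\[
z^{-2N}\prod_{|z_i|\le6}(z-z_i)\prod_{|z_i|>6}(1-z/z_i),
\]
with at most $2N$ factors. Round the $z_i$ in the first product, and the $1/z_i$ in the second, to the lattice $N^{-3}\mathbb Z^2$. This produces one of at most $e^{CN\log N}$ functions $\tilde q$. Remove from $\{1\le|z|\le3\}$ the discs of radius $2/N$ about the zeros of $\tilde q$, which have total area $O(1/N)$. On the remaining set, $|q/\tilde q|$ varies by a factor less than $4$ and the zeros of $q$ are at distance at least $1/N$. For each $\tilde q$ fix a Borel subset $E$ of this set, of area $\kappa/2$, on which $|\tilde q|$ is at least as large as on the rest of it. If (\ref{area}) fails, every point of $rE$ satisfies (\ref{far}).

The windows are independent. By Lemma \ref{res}(a), the probability that a given $rE$ contains no resonant point is at most
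\[
\exp(-cr^2/T^3)\le\exp(-cN^{1+2\eps}/\log^3N).
\]
A union bound over $\tilde q$ and $r$, together with Step 3, proves (\ref{area}).

\emph{Step 5. Conclusion.} Let $\beta(r)$ be the supremum over $\{|\lambda|\ge r\}$ of the subharmonic function $\log^+(N^K|q|/4)$. It is attained on $\{|\lambda|=r\}$. By (\ref{area}) and the sub-mean inequality on discs of radius $r$, we have $\beta(2r)\le\kappa\beta(r)$. There are at least $\eps\log_2N-C$ admissible values of $r$, and $\beta(r_0)\le N\log N$. So $\beta(R/3)\le1$, and $\bar q\le4eN^{-K}$. This contradicts (\ref{qbig}).
\end{proof}

By duality, a small perturbation of high degree can be absorbed by the rest of the path. Call $[t_{j_0-1},t_{j_0}]$ the special block.

\begin{lemma}\label{replace}
There is an integer $k$, independent of $N$, with the following property. Let $\mathcal H$ be a $\sigma$-algebra for which the increments of $W$ in the special block are measurable, and which is independent of the other increments. Let $\xi\in\mathfrak g_N$ be $\mathcal H$-measurable, with $|\xi|_{R_1}\le1$ and no term of degree at most $k$. Then the conditional laws on $G_N$, given $\mathcal H$, of $U_{0,1}$ and $U_{0,t_{j_0}}e^\xi U_{t_{j_0},1}$ are at expected total variation distance at most $N^{-2}$.
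\end{lemma}

\begin{proof}
For $\theta\in[0,1]$ let $Z_t=U_{0,t}$ if $t<t_{j_0}$, and $Z_t=U_{0,t_{j_0}}e^{\theta\xi}U_{t_{j_0},t}$ otherwise. Cut the other blocks into cells of dyadic length $h_1$, comparable to a negative power of $N$ chosen below. Let $x$ be the standard Gaussian vector of normalized increments of $W$ over these cells. Given $\mathcal H$ and the Brownian bridges in the cells, $\Psi=\log Z_1\in\mathfrak g_N$ is a polynomial of degree at most $N$ in $(x,\theta)$. For the coordinate $x_i$ belonging to a cell and a letter $a$,
\[
\partial_{x_i}Z_1\,Z_1^{-1}=h_1^{-1/2}\int_{\rm cell}Z_t\,\lambda A_a\,Z_t^{-1}\,dt,\qquad\partial_\theta Z_1\,Z_1^{-1}=Z_{t_{j_0}}\xi Z_{t_{j_0}}^{-1}.
\]
Identify the dual of $\mathfrak g_N$ with $\{\zeta(1/\lambda):\zeta\in\mathfrak g_N\}$, the pairing $\langle\Phi,\xi\rangle$ being the constant term of $\operatorname{tr}(\Phi\xi)$. For $\Phi$ in the dual, let $\Phi(t)$ be the part of $Z_t^{-1}\Phi Z_t$ with negative powers of $\lambda$, and let $\Phi_j=\Phi(t_j)$. We claim that on the event of Lemma \ref{bern}, for all $\theta$ and $\Phi$,
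\begin{equation}\label{obs}
|\Phi_{j_0}|_R\le h_1^{-1}\max_i\big|\langle\Phi,\partial_{x_i}Z_1\,Z_1^{-1}\rangle\big| .
\end{equation}

Suppose instead that $|\Phi_{j_0}|_R=1$ and that the maximum is less than $h_1$. Write $\Phi(t)=\sum_n\phi_n(t)(R/\lambda)^n$. Take a block $J$, other than the special one, with an endpoint $t_j$. Let $M=1+|\Phi_j|_R$ and $s_n=\sup_J\|\phi_n\|/M$. Let $h\le\delta$ be bounded below by a fixed negative power of $N$. For $s,t\in J$ with $|s-t|\le h$, property (c) gives
\[
\phi_n(s)=\phi_n(t)+R\big[\phi_{n+1}(t),A(W_s-W_t)\big]+O(MR^2h\log^2R).
\]
The matrix $\phi_1$ is off-diagonal, and by assumption its average over each cell is $O(\sqrt{h_1})$. Hence $s_1\le CR\sqrt{h_1}\log R$. No nonzero traceless matrix commutes with both $A_1$ and $A_2$, so the oscillation bound in (c) gives
\[
s_{n+1}\le C\log^3R\,\Big(\frac{s_n}{R\sqrt h}+R\sqrt h\Big).
\]
Thus $s_n\le N^{-3a}$ implies $s_{n+1}\le N^{-a}$, for each fixed $a\ge1$. Let $k_0=\lceil(K+1)/\eps\rceil$. We can therefore choose the exponent of $h_1$, in terms of $K$ and $\eps$ only, so that $s_n\le N^{-K-1}$ for all $n\le k_0$. Then for every $j$
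\begin{equation}\label{low}
|\Phi_j|_{R_1}=\sum_n\|\phi_n(t_j)\|N^{-\eps n}\le CN^{-K-1}(1+|\Phi_j|_R).
\end{equation}

Now $\Phi_{j+1}$ is the negative part of $g^{-1}\Phi_jg$, where $g=U_j$, or $g=U_je^{\theta\xi}$ for the special block. In both cases $|g^{\pm1}|_{R_1}\le3$, so the discarded part has norm at most $9|\Phi_j|_{R_1}$ for $|\lambda|\le R$. Also $|\xi|_R\le N^{-\eps k}$. If $k\ge k_0$, these bounds and (\ref{low}) imply (\ref{defect}). Finally $|g^{\pm1}|_1\le1+3/R_1$, so
\[
|\Phi_j|_R\le|\Phi_j|_1\le(1+3/R_1)^{2/\delta}|\Phi_{j_0}|_1\le(1+3/R_1)^{2/\delta}R^N\le N^N .
\]
This contradicts Lemma \ref{bern} and proves (\ref{obs}).

The map $\Phi\mapsto\Phi_{j_0}$ is invertible, and
\[
|\langle\Phi,\partial_\theta Z_1\,Z_1^{-1}\rangle|=|\langle\Phi_{j_0},\xi\rangle|\le2N^{-\eps k}|\Phi_{j_0}|_R .
\]
So (\ref{obs}) shows that $\partial_x\Psi$ is onto, and that $\partial_\theta\Psi=\partial_x\Psi\,u$ with $|u|\le2N^{-\eps k}/h_1$. Apply Lemma \ref{tv} conditionally, with $D\le2N$ and at most $2/h_1$ variables, and take expectations. The resulting bound is $CN^2(N^{-5}+h_1^{-3/2}N^{-\eps k/2})$, which is at most $N^{-2}$ if $k$ is large.
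\end{proof}

\begin{lemma}\label{clock}
$\|\mu_1-\mu_{1-\delta/2}\|_{TV}\le C\sqrt\delta$.
\end{lemma}

\begin{proof}
Fix $k$ as in Lemma \ref{replace}. By (H) on the group $G_k$ and scaling, the law of $U_{0,\delta/2}$ modulo $\lambda^{k+1}$ has a density $\varphi\le C$ with respect to that of $U_{0,\delta}$. The variables $\varphi_j=\varphi(U_{j-1})$ are independent, with mean one.

Given $W$, draw $\tilde g$ from the conditional law of $U_{0,\delta/2}$ given that its value modulo $\lambda^{k+1}$ is that of $g=U_{j_0-1}$. Under the probability $\varphi_{j_0}\PP$, the matrix $\tilde g$ has the law of $U_{0,\delta/2}$ and is independent of the increments outside the special block. Under this probability, therefore, $U_{0,t_{j_0-1}}\,\tilde g\,U_{t_{j_0},1}$ has law $\mu_{1-\delta/2}$.

The element $\xi=\log(g^{-1}\tilde g)\in\mathfrak g_N$ has no term of degree at most $k$. By Lemma \ref{mom}, $|\xi|_{R_1}\le1$ outside an event of $\varphi_{j_0}\PP$-probability $O(N^{-2})$; on that event replace $\xi$ by zero. Lemma \ref{replace} now shows that, for measurable $f$ with $|f|\le1$,
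\[
\mu_{1-\delta/2}(f)-\mu_1(f)=\E\big[(\varphi_{j_0}-1)f(U_{0,1})\big]+O(N^{-2}).
\]
The left side does not depend on $j_0$. Average over all $j_0$ with $t_{j_0}\in[1/3,2/3]$. The average of the $\varphi_{j_0}-1$ has $L^2$ norm $O(\sqrt\delta)$, which proves the lemma.
\end{proof}

It remains to turn this into a statement about the path. Scaling time by $1/4$ and then convolving, we get $\|\mu_{t+\delta/8}-\mu_t\|_{TV}\le C\sqrt\delta$ for all $t\ge1/4$. Let $\Delta$ be a multiple of $\delta/8$ comparable to $N^{-\eps}\sqrt\delta$, and let $s_i=1/2+i\Delta$. For each fixed $i$, the pair $(U_{0,s_i},U_{s_i,1})$ has law $\mu_{s_i}\otimes\mu_{1-s_i}$ on $G_N\times G_N$, which is within $o(1)$ of $\mu_{1/2}\otimes\mu_{1/2}$. Both $W_{s_i}$ and $Y_N$ are functions of this pair, and the functions do not depend on $i$. So the events
\[
\mathcal E_i=\big\{|W_{s_i}-Y_N|\le N^{-1/4-3\eps}\big\}
\]
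satisfy $\PP(\mathcal E_i)=\PP(\mathcal E_0)+o(1)$. On the other hand $\sqrt\Delta$ is of order $N^{-1/4-5\eps/2}$, so $\PP(\mathcal E_i\cap\mathcal E_{i'})\to0$ for $i\ne i'$. Using $n$ of these events gives $\limsup\PP(\mathcal E_0)\le1/n$ for every $n$. Since $\eps$ is arbitrarily small, this proves (ii).\qed

\end{document}
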